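\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ov}{\overline}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\rp}{\mathbb{R}^+}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\re}{\mathcal{R}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\PP}{\mathscr{P}}
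\newcommand{\RR}{\mathscr{R}}

\begin{document}

\title[Sharp $L^\infty$ diffusive limit of neutron transport]{Sharp $L^\infty$ Diffusive Limit of the Unsteady Neutron Transport Equation in Non-Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In general non-convex domains, the diffusive expansion of the neutron transport equation has been known in $L^2$, with error $O(\e^{1/2})$. We prove a pointwise expansion with the optimal error $O(\e)$ in every smooth bounded domain, for the in-flow, diffuse-reflection and specular-reflection boundary conditions. The in-flow boundary layer is obtained by transporting the density of the flat Milne problem along the true characteristics. As a consequence, the classical expansion has error of exact order $\e^{\min\{1,3/p\}}$ in $L^p$, $1\le p\le\infty$. Incompatible initial and boundary data add an error localized near the space-time corner. In the in-flow case we remove this error by an initial-boundary layer, and all pointwise estimates are uniform in time.
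\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Neutron transport is a basic kinetic model in which a diffusion limit, an initial layer and a Knudsen layer occur together. Let $\Omega\subset\mathbb R^3$ be a bounded domain with $C^\infty$ boundary and outward unit normal $n$. No convexity is required. For a small Knudsen number $\e>0$, we study
\begin{equation}\label{eq}
\e\p_tu^\e+w\cdot\nabla_xu^\e+\e^{-1}(u^\e-\ov{u^\e})=0\quad\text{in }\rp\times\Omega\times\Sp,\qquad u^\e|_{t=0}=u_o,
\end{equation}
where $\ov f=\frac1{4\pi}\int_{\Sp}f\ud w$. For $y\in\p\Omega$ and $w\cdot n(y)<0$ we impose one of the conditions
\begin{align}
u^\e&=g,&&&&\text{(in-flow)}\label{bc1}\\
u^\e&=\PP u^\e+\e h,&\PP f&:=\tfrac1\pi\textstyle\int_{w\cdot n>0}f\,(w\cdot n)\ud w,&&\text{(diffuse reflection)}\label{bc2}\\
u^\e&=\RR u^\e+\e h,&\RR f(w)&:=f(w-2(w\cdot n)n).&&\text{(specular reflection)}\label{bc3}
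\end{align}
As in \cite{O}, the perturbation $h$ carries no flux:
\begin{equation}\label{flux}
\int_{w\cdot n<0}h(t,y,w)(w\cdot n)\ud w=0\quad\text{for all }t,y.
\end{equation}
Ouyang \cite{O} proved that, for compatible data, $u^\e$ is within $O(\e^{1/2})$ of a solution of the heat equation in $L^2_{t,x,w}$. Our aim is to describe $u^\e$ pointwise, up to the boundary and the grazing set, with error $O(\e)$.

\subsection{Notation}

Let $\gamma_\pm=\{(y,w)\in\p\Omega\times\Sp:\pm w\cdot n(y)>0\}$ and $\Gamma_\pm=\rp\times\gamma_\pm$. Boundary data are regarded as functions of all $w\in\Sp$, although only the incoming values matter. The tangential gradient $\nabla_y$ is taken at fixed $w$.

Fix a small $\delta_0>0$. Let $d\in C^\infty(\mathbb R^3)$ be a truncation of the signed distance to $\p\Omega$: it equals the signed distance within distance $4\delta_0$ of $\p\Omega$, satisfies $|d|\ge4\delta_0$ elsewhere, is constant near infinity, and has $|\nabla d|\le1$ and $\Omega=\{d>0\}$. For $|d(x)|<4\delta_0$, let $\Pi x$ be the nearest boundary point. Let $\chi$ be a smooth cutoff equal to $1$ on $[-2\delta_0,2\delta_0]$ and supported in $[-3\delta_0,3\delta_0]$. Set
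\[
\tau=\e^{-2}t,\qquad \eta=\e^{-1}d(x),\qquad \mu=w\cdot\nabla d(x),\qquad \cc=\frac{\e}{\e+\sqrt t+d(x)}.
\]
Near the boundary, $\mu=-w\cdot n(\Pi x)$, and $\mu$ is uniformly distributed on $[-1,1]$ when $w$ is uniform on $\Sp$.

Equation \eqref{eq} reads $\cL u^\e=0$, where
\[
\cD=\e^2\p_t+\e w\cdot\nabla_x,\qquad \cL f=\cD f+f-\ov f.
\]
The backward characteristic is $X_s=(t-\e^2s,x-\e sw)$. Put
\[
\sigma(x,w)=\inf\{s>0:x-\e sw\notin\Omega\},\qquad s_*=\min\{\sigma,\tau\}.
\]
The solution of $(\cD+1)f=\varphi(t,x)$ with initial datum $a$ and incoming datum $b$ is
\begin{equation}\label{T}
\cT[\varphi;a,b]=\int_0^\infty e^{-s}A(s)\ud s,\qquad
A(s)=\begin{cases}\varphi(X_s),&s<s_*,\\ a(x-\e\tau w,w),&s\ge s_*=\tau,\\ b(X_\sigma,w),&s\ge s_*=\sigma.\end{cases}
\end{equation}

Pointwise estimates are meant almost everywhere, for small $\e$. Constants in $\ls$ and $O(\cdot)$ depend only on $\Omega$, and also on $T$ in statements restricted to $[0,T]$. The constant $\beta\in(0,\frac14]$ may be decreased finitely many times. The proofs use the weights
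\begin{equation}\label{weights}
\lambda=\sqrt{M^2+\tau},\qquad r=M+\eta,\qquad z=\eta/\lambda,\qquad \rho=\min\{\eta,\sqrt\tau\},\qquad \kappa=\e+J\lambda^{-1}e^{-2z}.
\end{equation}
Here $M\ge2/\beta$ depends only on $\Omega$ and is fixed in Lemma~\ref{lem:barrier}. The number $J\ls1$ is defined in each theorem.

\subsection{Main Results}

The initial layer is $U^I=e^{-\tau}(u_o-\ov u_o)$. Given a bounded $f(y,w)$, let $\Phi(y,\eta,w)$ be the bounded solution of the flat Milne problem
\begin{equation}\label{milne}
\mu\p_\eta\Phi+\Phi-\ov\Phi=0\quad(\eta>0),\qquad \Phi(y,0,w)=f(y,w)\quad\text{for }\mu=-w\cdot n(y)>0.
\end{equation}
Let $\Phi_\infty(y)$ be its limit as $\eta\to\infty$, and let $\Psi=\Phi-\Phi_\infty$. We define the \emph{classical layer} and the \emph{transported layer} by
\begin{align}
U^M[f](x,w)&=\chi(d)\,\Psi(\Pi x,\eta,w),\label{UM}\\
U^B[f](x,w)&=e^{-\sigma}(f-\Phi_\infty)(x-\e\sigma w,w)+\int_0^\sigma e^{-s}\,\ov{U^M[f]}(x-\e sw)\ud s.\label{UB}
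\end{align}
In the in-flow case we take $f=g(t,\cdot,\cdot)$, with $t$ as a parameter. Throughout the paper we assume
\begin{equation}\label{A0}
|u_o|+|\nabla_xu_o|\ls1\quad\text{on }\Omega\times\Sp.
\end{equation}

\begin{theorem}[In-flow case]\label{thm1}
Assume $|g|+|\p_tg|+|\nabla_yg|+|\nabla_y^2g|\ls1$, and let
\[
J=\sup_{\p\Omega\times\Sp}|u_o-\ov u_o|+\sup_{\gamma_-}|g(0,\cdot,\cdot)-\ov u_o|.
\]
Let $U_0$ be the bounded solution of
\begin{equation}\label{heat}
\p_tU_0=\tfrac13\Delta U_0,\qquad U_0|_{t=0}=\ov u_o,
\end{equation}
with $U_0=\Phi_\infty$ on $\p\Omega$. Then \eqref{eq}, \eqref{bc1} has a unique bounded solution, and
\begin{equation}\label{main1}
|u^\e-U_0-U^I-U^B|\ls\e+J\cc\quad\text{on }\rp\times\Omega\times\Sp.
\end{equation}
In particular, under the compatibility condition $J=0$ assumed in \cite{O},
\[
\|u^\e-U_0-U^I-U^B\|_{L^\infty(\rp\times\Omega\times\Sp)}\ls\e.
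\]
\end{theorem}

The next theorem determines how far the classical expansion is valid.

\begin{theorem}[Classical layer]\label{thm2}
In the setting of Theorem~\ref{thm1}, the error $\re^M=u^\e-U_0-U^I-U^M$ satisfies
\begin{equation}\label{main2}
\ov{|\re^M|}\ls\e+J\cc,\qquad |\re^M|\ls\e+J\cc+\frac{\e}{\e+\eta+|\mu|}.
\end{equation}
Consequently $\|\re^M\|_{L^2([0,T]\times\Omega\times\Sp)}\ls\e$. If $J=0$, then
\begin{equation}\label{Lp}
\|\re^M\|_{L^\infty(\rp;L^p(\Omega\times\Sp))}\ls\e^{\min\{1,3/p\}},\qquad 1\le p\le\infty.
\end{equation}
\end{theorem}

The term $J\cc$ cannot be dropped from \eqref{main1}. For $u_o=0$ and $g=1$, both layers vanish and $u^\e=0$ on $\{\eta>\tau\}$, whereas $U_0\gtrsim1$ near $(\tau,\eta)=(1,2)$. One more layer removes this term. For $y\in\p\Omega$, let $\Xi(y,\tau,\eta,w)$ be the bounded solution in $\tau,\eta>0$ of
\begin{equation}\label{Xi}
\p_\tau\Xi+\mu\p_\eta\Xi+\Xi-\ov\Xi=0,\qquad \Xi|_{\tau=0}=u_o(y,w),\qquad \Xi|_{\eta=0,\,\mu>0}=g(0,y,w).
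\end{equation}
Define its diffusive counterpart $H$, and the initial-boundary layer $U^{IB}$ of the density, by
\[
H=\ov u_o(y)+\big(\Phi_\infty(0,y)-\ov u_o(y)\big)\operatorname{erfc}\Big(\frac{\sqrt3\,\eta}{2\sqrt\tau}\Big),\qquad
U^{IB}=\chi(d)\big(\ov\Xi-H-\ov\Psi|_{t=0}\big)\big|_{y=\Pi x}.
\]

\begin{theorem}[Incompatible in-flow data]\label{thm3}
In the setting of Theorem~\ref{thm1}, assume also that $u_o|_{\p\Omega\times\Sp}$ and $g|_{t=0}$ have $C^3(\p\Omega\times\Sp)$ norms $\ls1$. Then, with no compatibility condition,
\[
\big|\ov{u^\e}-U_0-\ov{U^M}-U^{IB}\big|+\big|u^\e-\cT[U_0+\ov{U^M}+U^{IB};u_o,g]\big|\ls\e\quad\text{on }\rp\times\Omega\times\Sp.
\]
\end{theorem}

In the two reflection cases, $U_0$ solves \eqref{heat} with $\p_nU_0=0$ on $\p\Omega$, and $J=\sup_{\p\Omega\times\Sp}|u_o-\ov u_o|$. The hypotheses of \cite{O} again give $J=0$.

\begin{theorem}[Diffuse-reflection case]\label{thm4}
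Assume \eqref{flux} and $|h|+|\p_th|+|\nabla_yh|\ls1$. For every $T>0$, problem \eqref{eq}, \eqref{bc2} has a unique bounded solution on $[0,T]$, and
\begin{equation}\label{main4}
|u^\e-U_0-U^I|\ls\e+J\cc\quad\text{on }[0,T]\times\Omega\times\Sp,\qquad \|u^\e-U_0\|_{L^2([0,T]\times\Omega\times\Sp)}\ls\e.
\end{equation}
\end{theorem}

\begin{theorem}[Specular-reflection case]\label{thm5}
Assume \eqref{flux}, $|h|+|\nabla_{t,y,w}h|\ls1$, and $h=0$ when $w\cdot n=0$. For every $T>0$, problem \eqref{eq}, \eqref{bc3} has a unique bounded solution on $[0,T]$, and \eqref{main4} holds.
\end{theorem}

\begin{remark}
The rate $\e$ and the exponent in \eqref{Lp} are optimal in every domain; see Proposition~\ref{prop:sharp}. In the reflection cases we do not prove uniformity in $T$, and we do not construct an initial-boundary layer for $J>0$.
\end{remark}

\begin{remark}
On $[0,T]$ we have $\|U^M\|_{L^2}\ls\e^{1/2}$ and $\|U^I\|_{L^2}\ls\e$. Thus Theorem~\ref{thm2} contains the in-flow theorem of \cite{O}, with less regularity (none in $w$) and without compatibility. In the reflection cases, \eqref{main4} improves the $L^2$ rate of \cite{O} from $\e^{1/2}$ to $\e$. The diffusion coefficient is printed as $1$ in \cite{O}; for \eqref{eq} it is $\ov{w_1^2}=\frac13$.
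\end{remark}

\subsection{Overview of the Method}

The expansion with the flat layer $U^M$ goes back to Bensoussan, Lions and Papanicolaou \cite{BLP}; see also \cite{BSS}. Wu and Guo \cite{WG} showed that it fails in $L^\infty$ in a disk, and introduced a Milne problem with geometric correction. Their approach was extended to the annulus \cite{WYG} and to convex domains \cite{GW2,Wu}. For three-dimensional convex domains with in-flow data, Wu \cite{Wu} obtained the $L^\infty$ rates $\e^{1/3-}$ in the steady case and $\e^{1/6-}$ in the unsteady case with compatible data. The initial-boundary layer is left open there; for a slab, see \cite{LLS1}. Li, Lu and Sun \cite{LLS2} showed that in the disk the flat problem still gives the correct interior limit.

For general smooth domains, Guo and Wu \cite{GW} and Ouyang \cite{O} obtained the $L^2$ remainder bound $\e^{1/2}$ from a grazing cutoff and a kernel estimate. Two other works are closer to ours in method. Dematt\`e and Vel\'azquez \cite{DV} used the flat Milne density, together with supersolutions of the integral equation for $\ov{u^\e}$, to prove locally uniform convergence for the steady problem in strictly convex domains. Ouyang and Wu \cite{OW} used comparison and shifted barriers to obtain a steady $L^\infty$ expansion in convex polygons.

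The difficulty on a curved boundary is that $\cL U^M$ contains $\e\p_\mu\Psi$, which is unbounded at the grazing set. The transported layer avoids this derivative. It has exactly the required incoming trace, and
\begin{equation}\label{LUB}
\cL U^B=\e^2\p_tU^B+\ov{U^M}-\ov{U^B}.
\end{equation}
So the two layers need only be compared after averaging in $w$. A flight of length $s$ ends at height $\eta-\mu s+O(\e s^2)$, and $\eta-\mu s$ is uniformly distributed on an interval of length $2s$. Curvature of either sign therefore decides whether the flight meets the wall only for a fraction $O(\e s)$ of the directions. This gives $\cL U^B=O(\e e^{-\beta\eta})$.

Such a source is dominated by $\e$ times $\cL$ of a bounded barrier, so no power of $\e$ is lost in the remainder estimate. Self-similar barriers treat the corner $\{0\}\times\p\Omega$ and the reflection conditions. For Theorem~\ref{thm3} we also use a weight which cancels the mean curvature in spherical averages. It extends the classical substitution $\ov u\mapsto|x|\ov u$ that reduces a ball to a slab \cite{CZ}.

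Section~\ref{s2} constructs the approximation. Section~\ref{s3} sets up the remainder equation, and Section~\ref{s4} estimates its solutions. The in-flow theorems are proved in Sections~\ref{s5} and~\ref{s6}, and the reflection theorems in Sections~\ref{s7} and~\ref{s8}.

\section{Asymptotic Analysis}\label{s2}

\subsection{Interior Solution}

For a smooth solution of $\p_tU=\frac13\Delta U$, put $\cE U=U-\cD U+\cD^2U-\cD^3U$. Odd moments of $w$ vanish and $\ov{w\otimes w}=\frac13I$, so
\begin{equation}\label{hilbert}
(\cD+1)\cE U=U-\cD^4U,\qquad \ov{\cE U}=U-2\e^4\p_t^2U-\e^6\p_t^3U.
\end{equation}
The Dirichlet solution $U_0$ need not be smooth up to the boundary, so we will use \eqref{hilbert} for it only in the interior.

\begin{lemma}\label{lem:heat}
Let $U_0$ solve \eqref{heat} with Dirichlet datum $D(t,y)$, where $|D|+|\p_tD|+|\nabla_yD|+|\nabla_y^2D|\ls1$ and $|D(0,\cdot)-\ov u_o|\le J$. Then
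\begin{equation}\label{h1}
|U_0-\chi(d)D(t,\Pi x)|\ls d\,(1+Jt^{-1/2}),\qquad |U_0-\ov u_o|\ls\sqrt t+Je^{-4d/\sqrt t},
\end{equation}
and, for $\rho\ge1$ and $1\le k+2j\le8$,
\begin{equation}\label{h2}
\e^{k+2j}|\p_t^j\nabla^kU_0|\ls\rho^{1-k-2j}\kappa.
\end{equation}
\end{lemma}

\begin{proof}
Let $v$ solve the heat equation with initial value $1$ and boundary value $0$. The boundary gradient estimate and the Gaussian tail bound give $v\ls d(1+t^{-1/2})$ and $1-v\ls e^{-cd^2/t}$; see \cite{LSU,Da}. Let $-\Delta\psi=1$ with $\psi|_{\p\Omega}=0$, so that $\psi\simeq d$.

The function $U_0-\chi(d)D(t,\Pi x)$ has a bounded heat source, zero boundary value, and initial value of modulus at most $Cd+J$. By the maximum principle its modulus is at most $C\psi+Jv$. This is the first bound in \eqref{h1}.

Let $U_*$ be the heat flow in $\mathbb R^3$ of a bounded Lipschitz extension of $\ov u_o$. Then $|U_*-\ov u_o|\ls\sqrt t$, and the maximum principle on $[0,t]$ gives $|U_0-U_*|\le C\sqrt t+J(1-v)$. This is the second bound.

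Now consider the backward parabolic cylinder of radius $\e\rho/2$ at $(t,x)$, with $\rho\ge1$. The oscillation of $U_0$ on it is $O(\rho\kappa)$, by the first bound if $\eta\le\sqrt\tau$ and by the second otherwise. Interior derivative estimates give \eqref{h2}.
\end{proof}

\begin{lemma}\label{lem:int}
The function $\tU=\cT[U_0;\ov u_o,D]$ satisfies
\[
|\tU-U_0|\ls\kappa,\qquad |\cL\tU|=\big|U_0-\ov{\tU}\big|\ls\kappa\,(r^{-3}+\lambda^{-3}).
\]
\end{lemma}

\begin{proof}
For $s\le s_*$ we have $\kappa(X_s)\le\sqrt{1+s}\,e^{2s/M}\kappa(X_0)$. For $s\le\min\{1,s_*\}$ we have
\[
|U_0(X_s)-U_0(X_0)|\ls\kappa(X_0).
\]
Indeed, use the second bound of \eqref{h1} if $\tau\le4$, the first if $\tau>4$ and $\eta\le2$, and \eqref{h2} in the remaining case. Summing over unit steps gives $|U_0(X_s)-U_0(X_0)|\ls e^{s/2}\kappa(X_0)$ for all $s\le s_*$. By \eqref{T}, this proves the first estimate, and also the second when $\rho\le4$.

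Let $\rho>4$. For $s\le\rho/2$ we have $\rho(X_s)\ge\rho/2$ and $\kappa(X_s)\ls\kappa(X_0)$. Since $(\cD+1)(\tU-\cE U_0)=\cD^4U_0$,
\[
(\tU-\cE U_0)(X_0,w)=e^{-\rho/2}(\tU-\cE U_0)(X_{\rho/2},w)+\int_0^{\rho/2}e^{-s}\cD^4U_0(X_s,w)\ud s=O(\kappa\rho^{-3}),
\]
by the first estimate and \eqref{h2}. Also $\ov{\cE U_0}-U_0=O(\kappa\rho^{-3})$ by \eqref{hilbert}. Finally, $\rho^{-3}\ls r^{-3}+\lambda^{-3}$.
\end{proof}

\subsection{Initial Layer}

We use $\tU^I=(1-e^{-\eta})U^I$, which vanishes on the boundary. We have $\cL\tU^I=\e w\cdot\nabla_x\tU^I$ and $|u_o-\ov u_o|\le J+C\e\eta$. Hence
\begin{equation}\label{init}
|\tU^I-U^I|+|\cL\tU^I|\ls e^{-\tau}(\e+Je^{-\eta})\ls\kappa\lambda^{-3}.
\end{equation}

\subsection{Boundary Layer}

We quote the classical theory of \eqref{milne}.

\begin{proposition}[Milne problem \cite{BLP,BSS}]\label{prop:milne}
For bounded incoming data $f$, problem \eqref{milne} has a unique bounded solution. It lies between the infimum and the supremum of the data. There is a number $\Phi_\infty$ such that $|\Phi-\Phi_\infty|\le Ce^{-\beta\eta}\sup_{\mu>0}|f|$, where $C,\beta>0$ are absolute constants.
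\end{proposition}

Since $|\nabla d|\le1$, we have $\sigma\ge\eta$ and $\eta(X_s)\ge\eta-s$. Therefore
\begin{equation}\label{decay}
|U^M[f]|+|U^B[f]|\ls e^{-\beta\eta}\sup_{\gamma_-}|f|.
\end{equation}
We need derivatives only of the density and of the end state.

\begin{lemma}\label{lem:reg}
If $|f|+|\nabla_yf|\le N$, then
\[
|\nabla_y\Phi_\infty|\ls N,\qquad |\nabla_y\ov\Psi|\ls Ne^{-\beta\eta},\qquad |\p_\eta\ov\Psi|\ls N\eta^{-1/2}e^{-\beta\eta}.
\]
If in addition $|\nabla_y^2f|\le N$, then $|\nabla_y^2\Phi_\infty|\ls N$.
\end{lemma}

\begin{proof}
Take $N=1$. Integrating \eqref{milne} along characteristics gives $\ov\Phi=K\ov\Phi+q$, where
\[
K\varphi(\eta)=\frac12\int_0^\infty E_1(|\eta-\eta'|)\varphi(\eta')\ud\eta',\qquad E_1(\eta)=\int_0^1e^{-\eta/\mu}\frac{\ud\mu}{\mu},\qquad q=\ov{f\,e^{-\eta/\mu}\mathbf 1_{\mu>0}}.
\]
Because $w\cdot n$ is uniformly distributed, any $V$ of bounded variation on $[-1,1]$ satisfies
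\begin{equation}\label{BV}
\ov{|V(w\cdot n)-V(w\cdot n')|}\le|n-n'|\operatorname{Var}V\qquad(n,n'\in\Sp).
\end{equation}

\emph{Step 1: tangential derivative.} We claim that if $|q_*|\le e^{-\eta}$, then the bounded solution of $\varphi=K\varphi+q_*$ has a limit $\varphi_\infty$, and $|\varphi_\infty|+e^{\beta\eta}|\varphi-\varphi_\infty|\ls1$. This solution is unique by Proposition~\ref{prop:milne}. Direct computation gives
\[
(I-K)(2-e^{-\eta/2})=(\ln3-1)e^{-\eta/2}+\int_0^1e^{-\eta/\mu}\Big(1-\frac1{2-\mu}\Big)\ud\mu\gtrsim e^{-\eta/2}.
\]
Hence $\varphi_j=\sum_{k\ge0}K^k(q_*\mathbf 1_{[j,j+1)})$ is $O(e^{-j/2})$. On $(j+1,\infty)$, $\varphi_j$ is the average of a solution of the Milne equation with the same bound. Proposition~\ref{prop:milne} then gives $|\varphi_j-\varphi_{j,\infty}|\ls e^{-j/2}e^{-\beta(\eta-j)}$ for all $\eta\ge0$. Summing in $j$ proves the claim.

By \eqref{BV}, $|q(y,\eta)-q(y',\eta)|\ls|y-y'|e^{-\eta}$. The claim, applied to this difference, gives the first two estimates.

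\emph{Step 2: normal derivative.} We have $\ov\Psi=K\ov\Psi+\tilde q$, where $\tilde q$ is formed from $f-\Phi_\infty$, so that $|\tilde q'|\ls E_1(\eta)\le\eta^{-1/2}e^{-\eta}$. Also
\[
\int_{\mathbb R}e^{|\theta|/2}\big|E_1(|\theta+a|)-E_1(|\theta|)\big|\ud\theta\ls a^{1/2}\qquad(0<a\le1).
\]
Thus $|\ov\Psi(\eta)-\ov\Psi(\eta')|\ls|\eta-\eta'|^{1/2}e^{-\beta\min\{\eta,\eta'\}}$. The third estimate now follows from
\[
(K\ov\Psi)'(\eta)=\frac12E_1(\eta)\ov\Psi(\eta)+\frac12\int_0^\infty\frac{e^{-|\eta-\eta'|}}{\eta'-\eta}\big(\ov\Psi(\eta')-\ov\Psi(\eta)\big)\ud\eta'.
\]

\emph{Step 3: end state.} We recall the derivation of the classical formula for $\Phi_\infty$ (cf.\ \cite{Ch}). Let $\Phi^*$ solve \eqref{milne} with datum $\mu$. Then $Y=\eta-\mu+\Phi^*$ solves the Milne equation with zero incoming data. Differentiation shows that $\ov{\mu\,\Phi(\eta,w)Y(\eta,-w)}$ is independent of $\eta$, and its limit at infinity is $\Phi_\infty/3$. Evaluating at $\eta=0$ yields
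\begin{equation}\label{W}
\Phi_\infty=\ov{W(\mu)f},\qquad W(\mu)=3\cdot\mathbf 1_{\mu>0}\int_0^\infty e^{-\eta/\mu}\,\ov Y(\eta)\ud\eta.
\end{equation}
For $\mu>0$ we have $W'=3\int_0^\infty se^{-s}\ov Y(\mu s)\ud s$, so $W''=O(\mu^{-1/2})$ by Step 2. Hence $W$ is Lipschitz on $[-1,1]$, and $W'$ has bounded variation. Differentiate \eqref{W} once in $y$ and apply \eqref{BV} to $W'$. This shows that $\nabla_y\Phi_\infty$ is Lipschitz.
\end{proof}

The following comparison is the central estimate of the paper.

\begin{lemma}\label{lem:key}
If $|f|+|\nabla_yf|\le N$, then for every $x\in\ov\Omega$
\[
\ov{|U^B[f]-U^M[f]|}\ls N\e e^{-\beta\eta},\qquad |U^B[f]-U^M[f]|\ls\frac{N\e}{\e+\eta+|\mu|}.
\]
\end{lemma}

\begin{proof}
Take $N=1$, $C_d=\sup|\nabla^2d|$ and $\delta_1=\min\{\delta_0,1/(2C_d)\}$. For $d(x)\ge\delta_1$ both bounds follow from \eqref{decay}, with a smaller $\beta$. Let $d(x)<\delta_1$, $y=\Pi x$ and $\ell=\eta-\mu s$. Write $U^B=\int_0^\infty e^{-s}A\ud s$ and $U^M=\int_0^\infty e^{-s}A^\flat\ud s$, where
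\[
A=\begin{cases}\ov{U^M}(x-\e sw),&s<\sigma,\\(f-\Phi_\infty)(x-\e\sigma w,w),&s\ge\sigma,\end{cases}\qquad
A^\flat=\begin{cases}\ov\Psi(y,\ell),&\ell>0,\\(f-\Phi_\infty)(y,w),&\ell\le0.\end{cases}
\]
The range $s>\delta_1/\e$ contributes $O(e^{-\delta_1/\e})=O(\e e^{-\eta/2})$. For $0<s\le\delta_1/\e$, Taylor's formula gives $|\eta(X_s)-\ell|\le C_d\e s^2\le s/2$. There are three cases.
\begin{itemize}
\item[(a)] $\ell>2C_d\e s^2$. For $0<s'\le s$ we have $\eta-\mu s'\ge(s'/s)\ell>C_d\e s'^2$. The whole segment therefore lies in $\Omega$, so $s<\sigma$, and $\eta(X_s)\ge\ell/2$. Lemma~\ref{lem:reg} gives $|A-A^\flat|\ls(\e s+\e s^2\ell^{-1/2})e^{-\beta\ell/2}$.
\item[(b)] $\ell<-2C_d\e s^2$. Then $\sigma<s$, and the exit point is within $C\e s$ of $y$. So $|A-A^\flat|\ls\e s$.
\item[(c)] $|\ell|\le2C_d\e s^2$. Here we use $|A-A^\flat|\ls1$.
\end{itemize}
Cases (b) and (c) require $\eta\le2s$, and $\ell\ge\eta-s$ always holds. After decreasing $\beta$, we obtain
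\begin{equation}\label{abc}
|U^B-U^M|\ls e^{-\beta\eta}\int_0^\infty e^{-s/2}\Big(\e s+\e s^2|\ell|^{-1/2}+\mathbf 1_{\{|\ell|\le2C_d\e s^2\}}\Big)\ud s.
\end{equation}
For fixed $s$, the variable $\ell$ is uniform on $[\eta-s,\eta+s]$. Hence $\ov{|\ell|^{-1/2}}\le2s^{-1/2}$, and (c) holds for a fraction at most $2C_d\e s$ of the directions. The first estimate follows.

For the second, both layers are bounded, so it suffices to bound \eqref{abc} by $C\e/(\eta+|\mu|)$. We have
\[
\int_0^\infty e^{-s/2}s^2|\eta-\mu s|^{-1/2}\ud s\ls(\eta+|\mu|)^{-1/2}.
\]
This is immediate if $\eta\le|\mu|$; otherwise split the integral at $s=\eta/(2|\mu|)$. With the factor $e^{-\beta\eta}$, this handles the first two terms.

For the indicator, suppose first that $s\ge|\mu|/(4C_d\e)$. Then (c) implies $\eta+|\mu|\ls\e(s+s^2)$, so the indicator is $\ls\e(s+s^2)/(\eta+|\mu|)$. For smaller $s$, (c) gives $|\eta-\mu s|\le|\mu|s/2$. Then $\mu>0$, and $s_0=\eta/\mu$ satisfies $\frac23s_0\le s\le2s_0$ and $|s-s_0|\ls\e s_0^2/\mu$. These $s$ contribute at most
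\[
C\e\mu^{-1}s_0^2e^{-s_0/3}\ls\frac{\e}{\mu(1+s_0)}=\frac{\e}{\mu+\eta}.\qedhere
\]
\end{proof}

\subsection{Matching Procedure}

Take $f=g(t,\cdot,\cdot)$ and $D=\Phi_\infty$. By linearity, Proposition~\ref{prop:milne} and Lemma~\ref{lem:reg}, $D$ satisfies the hypotheses of Lemma~\ref{lem:heat}. The approximate solution is
\[
u_a=\tU+\tU^I+U^B.
\]
The incoming traces of the three terms are $\Phi_\infty$, $0$ and $g-\Phi_\infty$. Thus $u_a=g$ on $\Gamma_-$.

\section{Remainder Equation}\label{s3}

Let $\cX$ be the class of functions $f$ such that $f$ and $\cD f$ are bounded on bounded time intervals. Such functions are Lipschitz along almost every characteristic, have bounded traces, and satisfy Green's formula \cite[Chapter XXI]{DL}. On $\Gamma_-$, let $\cM f$ denote $f$, $f-\PP f$ or $f-\RR f$, according to the boundary condition. Put $\omega=1$ for diffuse reflection and $\omega=\mu$ for specular reflection.

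\begin{lemma}[Comparison principle]\label{lem:comp}
If $f\in\cX$, $\cL f\ge0$, $f|_{t=0}\ge0$ and $\cM f\ge0$, then $f\ge0$. Each of the three boundary problems has a unique solution in $\cX$, and the in-flow solution is bounded for all time.
\end{lemma}

\begin{proof}
Let $f^-=\max\{-f,0\}$. The chain rule along characteristics gives $\cD f^-\le\ov{f^-}-f^-$. Integrating,
\[
\e\iint_{\Omega\times\Sp}f^-(t)+\int_0^t\!\!\iint_{\p\Omega\times\Sp}f^-\,(w\cdot n)\le0.
\]
On $\Gamma_-$, $f^-$ is at most $0$, $\PP f^-$ or $\RR f^-$, respectively. Since $\PP$ and $\RR$ preserve flux, the boundary integral is nonnegative. So $f^-=0$, and uniqueness follows.

For existence, split the data into positive and negative parts. For nonnegative data, start from $f_0=0$ and set $f_{k+1}=\cT[\ov f_k;u_o,b_k]$, where $b_k$ is $g$, $\PP f_k+\e h$ or $\RR f_k+\e h$. The sequence increases and stays below any nonnegative supersolution. In the in-flow case a constant is a supersolution. In the other cases $C_1(\e\mu-d)+C_2(1+t)$ is one, because $\cL(\e\mu-d)=O(\e^2)$, $\cM(\e\mu-d)\gtrsim\e\omega$ and $|h|\ls\omega$. Monotone convergence in \eqref{T} gives the solution.
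\end{proof}

\begin{lemma}\label{lem:source}
In the in-flow case, $\re=u^\e-u_a$ belongs to $\cX$, vanishes on $\Gamma_-$, and satisfies
\[
|\re(0)|\ls\e+Je^{-\beta\eta},\qquad |\cL\re|\ls\kappa\,(r^{-3}+\lambda^{-3}).
\]
\end{lemma}

\begin{proof}
We have $\re(0)=e^{-\eta}(u_o-\ov u_o)-U^B[g(0)]$. Data independent of $w$ produce no layer, so $U^B[g(0)]=U^B[g(0)-\ov u_o]=O(Je^{-\beta\eta})$ by \eqref{decay}. Applying \eqref{decay} to difference quotients in $t$ gives $|\p_tU^B|\ls e^{-\beta\eta}$. Then \eqref{LUB} and Lemma~\ref{lem:key} give $|\cL U^B|\ls\e e^{-\beta\eta}$. Lemma~\ref{lem:int} and \eqref{init} bound the other terms.
\end{proof}

\section{Remainder Estimate}\label{s4}

We treat the three boundary conditions together.

\begin{theorem}[Remainder estimate]\label{thm:rem}
Let $\re\in\cX$ satisfy $|\re(0)|\ls\e+Je^{-\beta\eta}$.
\begin{itemize}
\item[(i)] If $|\cL\re|\ls\kappa(r^{-3}+\lambda^{-3})$ and $\re=0$ on $\Gamma_-$, then $|\re|\ls\e+J\cc$ for all $t\ge0$.
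\item[(ii)] In either reflection case, if $|\cL\re|\ls\kappa\lambda^{-3}+\e\lambda^{-1}r^{-3}$ and $|\cM\re|\ls\e\lambda^{-1}\omega$ on $[0,T]$, then $|\re|\ls\e+J\cc$ on $[0,T]$.
\end{itemize}
\end{theorem}

The barriers come from supersolutions of $\cH=\p_\tau-\frac13\p_\eta^2$. For $\phi(\tau,\eta)$, define
\[
\widehat\phi=\phi-\mu\phi_\eta+\big(\mu^2-\tfrac13|\nabla d|^2\big)\phi_{\eta\eta}.
\]
Its velocity average is $\phi$. We have $\cD\phi=\phi_\tau+\mu\phi_\eta$, both $\cD\mu$ and $\cD|\nabla d|^2$ are $O(\e)$, and $1-|\nabla d|^2=O(\e\eta)$. Hence
\begin{equation}\label{lift}
|\cL\widehat\phi-\cH\phi|\le C\big(|\phi_{\eta\tau}|+|\phi_{\eta\eta\tau}|+|\phi_{\eta\eta\eta}|\big)+C\e\big(|\phi_\eta|+(1+\eta)|\phi_{\eta\eta}|\big).
\end{equation}
Since $\PP\mu=-\frac23$ and $\PP\mu^2=\frac12$, on $\Gamma_-$ we have
\begin{equation}\label{Mlift}
(1-\PP)\widehat\phi=-(\mu+\tfrac23)\phi_\eta+(\mu^2-\tfrac12)\phi_{\eta\eta},\qquad (1-\RR)\widehat\phi=-2\mu\phi_\eta.
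\end{equation}
Let $F=(3+2z)e^{-z}$, $G=e^{-3z^2/4}$ and $m=(1+z)^2e^{-z}$. With a small absolute constant $\delta>0$, set $B_i=\widehat\phi_i$, where
\begin{gather*}
\phi_1=-r^{-1},\qquad \phi_2=F,\qquad \phi_3=(1-\lambda^{-1/2})\lambda^{-1}G+\delta\lambda^{-3/2}F,\\
\phi_4=-\lambda^{-1}r^{-1}G,\qquad \phi_5=\lambda^{-1/2}r^{1/2}G.
\end{gather*}

\begin{lemma}[Barriers]\label{lem:barrier}
For $M$ large, all $B_i$ are bounded, $B_3\simeq\phi_3\ls\cc$, $|B_4|\ls\lambda^{-1}e^{-2z}$, and
\begin{align*}
\cL B_1&\ge cr^{-3}-C\e^2,&
\cL B_4&\ge c\lambda^{-1}r^{-3}e^{-z}-C\lambda^{-4}m-C\e^3,\\
\cL B_2&\ge c\lambda^{-2}m-C\e^2,&
\cL B_5&\ge c\lambda^{-1/2}r^{-3/2}e^{-z}-C\lambda^{-2}m-C\e^2,\\
\cL B_3&\ge c\lambda^{-7/2}m-C\e\lambda^{-2}m.
\end{align*}
In both reflection cases, $\cM B_2\ge c\lambda^{-1}\omega$, $\cM B_3\ge0$ and $|\cM B_4|\le C\lambda^{-1}\omega$.
\end{lemma}

\begin{proof}
In this proof $c$ and $C$ do not depend on $M$, and ``error'' means the right side of \eqref{lift}. Recall that $r,\lambda\ge M$.

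We have $\cH\phi_1=\frac23r^{-3}$, with error at most $Cr^{-4}+C\e r^{-2}$. Next,
\[
\cH\phi_2=\lambda^{-2}\big(z^2-\tfrac z6+\tfrac13\big)e^{-z}\ge c\lambda^{-2}m,
\]
with error at most $C(\lambda^{-3}+\e\lambda^{-1})m$. In both cases the first error term is absorbed for large $M$, and Young's inequality handles the second.

Since $\cH(\lambda^{-1}G)=0$,
\[
\cH\phi_3=\lambda^{-7/2}\Big[\tfrac14G+\delta\big(z^2-\tfrac53z-\tfrac{23}{12}\big)e^{-z}\Big].
\]
The quadratic is at least $z^2/2$ for $z\ge5$. We fix $\delta$ so small that the term $G/4$ dominates for $z\le5$. Then $\cH\phi_3\ge c\lambda^{-7/2}m$. The error is at most $C(\lambda^{-4}+\e\lambda^{-2})m$, and its first term is absorbed for large $M$. Also $|B_3-\phi_3|\le C\lambda^{-2}F\le\frac12\phi_3$ for large $M$.

The functions $-r^{-1}$ and $r^{1/2}$ are increasing and concave. Moreover $\p_\eta G\le0$, $\cH(\lambda^{-1}G)=0$ and $\cH(\lambda^{-1/2}G)\ge0$. The product rule gives
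\[
\cH\phi_4\ge\tfrac23\lambda^{-1}r^{-3}G,\qquad \cH\phi_5\ge\tfrac1{12}\lambda^{-1/2}r^{-3/2}G.
\]
For $z\le1$ we have $r\le2\lambda$, so each $\p_\eta$ gains a factor $r^{-1}$ and each $\p_\tau$ gains $r^{-2}$. The two errors are then at most $C\lambda^{-1}(r^{-4}+\e r^{-2})$ and $C\lambda^{-1/2}(r^{-5/2}+\e r^{-1/2})$. By Young's inequality they are absorbed up to $C\e^3$ and $C\e^2$, respectively. For $z\ge1$ we have $r\ge\lambda$, and the errors are at most $C(\lambda^{-5}+\e\lambda^{-3})m$ and $C(\lambda^{-3}+\e\lambda^{-1})m$. In that region the negative terms in the asserted inequalities dominate both these errors and the positive terms.

Finally, at $\eta=0$ we have
\[
\p_\eta\phi_2=-\lambda^{-1},\qquad |\p_\eta^2\phi_2|\le C\lambda^{-2},\qquad \p_\eta\phi_3=-\delta\lambda^{-5/2},\qquad |\p_\eta^2\phi_3|\le C\lambda^{-3},
\]
and the first two $\eta$-derivatives of $\phi_4$ are $O(\lambda^{-1})$. The boundary inequalities follow from \eqref{Mlift} for large $M$.
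\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rem}]
Note that
\[
\cL(-\lambda^{-1})=\tfrac12\lambda^{-3},\qquad \cL t=\e^2,\qquad \cL(2\e w\cdot x-|x|^2)=2\e^2.
\]
The constants $C_i$ below are chosen large, in the order of their indices.

(i) The function $\cB_0=B_1+B_5-\lambda^{-1}+C_1B_2+C_2(2\e w\cdot x-|x|^2)+C_3$ satisfies
\begin{equation}\label{B0}
\cB_0\simeq1,\qquad \cL\cB_0\gtrsim r^{-3}+\lambda^{-3}+\lambda^{-1/2}r^{-3/2}e^{-z}+\lambda^{-2}m+\e^2.
\end{equation}
Put $\cB=J(B_4+C_4B_3)+C_5\e\cB_0$. By Lemma~\ref{lem:barrier}, $\cL\cB\gtrsim\kappa(r^{-3}+\lambda^{-3})$ and $\cB(0)\gtrsim\e+Je^{-\eta/M}$. On $\Gamma_-$ we have $B_3\gtrsim\lambda^{-1}$, so $\cB\ge0$ there. Lemma~\ref{lem:comp}, applied to $C\cB\pm\re$, gives $|\re|\le C\cB\ls\e+J\cc$.

(ii) Put $\cB=JB_3+\e(B_4-\lambda^{-1}+C_1B_2+C_2t+C_3)$. For $z\ge1$ we have $\lambda^{-1}r^{-3}\le\lambda^{-3}$. Hence Lemma~\ref{lem:barrier} gives
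\[
\cL\cB\gtrsim\kappa\lambda^{-3}+\e\lambda^{-1}r^{-3},\qquad \cM\cB\gtrsim\e\lambda^{-1}\omega,\qquad \cB(0)\gtrsim\e+Je^{-\eta/M}.
\]
We conclude in the same way.
\end{proof}

\section{Diffusive Limit}\label{s5}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Lemma~\ref{lem:source} and Theorem~\ref{thm:rem}(i) give $|u^\e-u_a|\ls\e+J\cc$. By Lemma~\ref{lem:int} and \eqref{init}, $|u_a-U_0-U^I-U^B|\ls\kappa\ls\e+J\cc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Theorem~\ref{thm1} and Lemma~\ref{lem:key} give \eqref{main2}. The last term in \eqref{main2} is at most $1$, and it is $O(\e^2)$ where $d\ge\delta_0$. The integral of its cube over $\{d<\delta_0\}\times\Sp$ is at most
\[
C\e\int_0^\infty\!\!\int_0^1\Big(\frac{\e}{\e+\eta+\mu}\Big)^3\ud\mu\ud\eta\ls\e^3.
\]
H\"older's inequality for $p\le3$ and interpolation for $p\ge3$ yield \eqref{Lp}. Since $(t+d^2)^{-1}$ is integrable on $[0,T]\times\Omega$, we have $\|\cc\|_{L^2}\ls\e$. This gives the $L^2$ bound for every $J$.
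\end{proof}

\begin{proposition}[Optimality]\label{prop:sharp}
Let $\Omega$ be any smooth bounded domain.
\begin{itemize}
\item[(i)] In Theorems~\ref{thm1}, \ref{thm2}, \ref{thm4} and~\ref{thm5}, if $\nabla U_0\not\equiv0$ on $(0,T)\times\Omega$, then the error has $L^1([0,T]\times\Omega\times\Sp)$ norm at least $c\e$, with $c>0$ depending on the data.
\item[(ii)] In Theorem~\ref{thm3} the error in the density can be of exact order $\e$.
\item[(iii)] There are data with $J=0$ for which the left side of \eqref{Lp} is $\gtrsim\e^{3/p}$ for all $p\le\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Multiply $\cL u^\e=0$ by $w$ and average. This gives
\[
\e^{-1}\ov{wu^\e}=-\e\p_t\ov{wu^\e}-\operatorname{div}\ov{w\otimes w\,u^\e}.
\]
Hence $\e^{-1}\ov{w(u^\e-U_0)}\to-\frac13\nabla U_0$ in distributions. The layers $U^I$, $U^B$ and $U^M$ are exponentially small on compact subsets of $(0,T)\times\Omega$, so the claim follows.

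(ii) Take $u_o=x_1$ and $g=y_1$. Then $U_0=x_1$ and all layers vanish. We have $u^\e=x_1-\e w_1+\e v^\e$, where $v^\e$ solves the in-flow problem with both data equal to $w_1$. By Theorem~\ref{thm1} and \eqref{W}, $v^\e$ converges in the interior to a heat solution with boundary value $-n_1\ov{\mu W}$. This is not identically zero, because $W\ge0$ and $\ov W=1$ by Proposition~\ref{prop:milne}.

(iii) Take $u_o=0$, $g=-\min\{t,1\}\,w\cdot n(y)$ and $t\ge1$. Then $\ov\Phi$ does not depend on $y$, is continuous in $\eta$, and satisfies $\ov\Phi(0)\ge\frac12\int_0^1\mu\ud\mu=\frac14$. Since $\Omega$ is bounded, its boundary contains a uniformly convex patch. Consider the set of $(x,w)$ with $\Pi x$ in this patch, $\eta\le\e$ and $-\e\le\mu<0$. It has measure $\simeq\e^3$. On it,
\[
\eta(X_s)\le\e(1+s-cs^2)+C\e^2s^3,
\]
so $\sigma\ls1$, and $g=O(\e)$ at the exit point. Thus $U^M=\ov\Psi(0)+o(1)$ and $U^B=-e^{-\sigma}\Phi_\infty+(1-e^{-\sigma})\ov\Psi(0)+o(1)$. Their difference is $e^{-\sigma}\ov\Phi(0)+o(1)\gtrsim1$. By Theorem~\ref{thm1}, $|\re^M|\gtrsim1$ on this set.
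\end{proof}

Part (iii) adapts the counterexample of \cite{WG}. Estimate \eqref{main2} confines this order-one failure to the region $d\ls\e^2$, $|\mu|\ls\e$. A sublayer of the same thickness was found for rarefied gases by Sone \cite{So}.

\section{Initial-Boundary Layer}\label{s6}

We now prove Theorem~\ref{thm3}. Write $a=u_o|_{\p\Omega\times\Sp}$ and $b=g|_{t=0}$. Functions of $y$ are extended off the boundary by $y=\Pi x$.

\subsection{Asymptotic Analysis}

Let $\cT^\flat$ be the analogue of \eqref{T} for $\p_\tau+\mu\p_\eta+1$ in $\tau,\eta>0$, with $y$ frozen. The map $\varphi\mapsto\ov{\cT^\flat[\varphi;a,b]}$ is a contraction in $L^\infty$ on bounded time intervals, and it preserves the bounds of the data. So \eqref{Xi} has a unique bounded solution.

\begin{lemma}\label{lem:flat}
We have $\big\|\ov\Xi-H-\ov\Psi|_{t=0}\big\|_{W^{2,\infty}_y}\ls(1+\sqrt\tau+\eta)^{-1}$. Moreover, $\ov a$ and $\Phi_\infty(0,\cdot)$ are bounded in $W^{3,\infty}_y$.
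\end{lemma}

\begin{proof}
Take a fixed smooth bounded domain with a flat boundary piece. Apply \eqref{main2} in it, with bounded data depending only on $w$. Near an interior point of the flat piece, for bounded $(\tau,\eta)$ and small $\e$, finite propagation speed gives $u^\e=\Xi$. Also $U_0-H\to0$ there, since it is a bounded heat solution whose initial and boundary data vanish nearby. Letting $\e\to0$, we get
\[
\big|\ov\Xi-H-\ov\Psi|_{t=0}\big|\ls(\|a\|_\infty+\|b\|_\infty)(1+\sqrt\tau+\eta)^{-1}.
\]
The quantities in the lemma are obtained from the averages of $a$ and $b$ over the circles $\{w\cdot n(y)=-\mu\}$ by linear maps independent of $y$. These averages are $C^3$ in $y$, uniformly in $\mu$. Taking difference quotients finishes the proof.
\end{proof}

To pass from the half-space to $\Omega$ we use the weight
\[
\zeta(x)=\chi(d)\exp\Big(-\frac12\int_0^{d(x)}\Delta d\big(\Pi x-\theta n(\Pi x)\big)\ud\theta\Big).
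\]
It equals $1$ on $\p\Omega$ and satisfies
\begin{equation}\label{gauge}
2\nabla d\cdot\nabla\zeta+\zeta\Delta d=0\quad\text{for }|d|\le2\delta_0.
\end{equation}
Let $\delta_1$ be as in the proof of Lemma~\ref{lem:key}. The next lemma needs no regularity in the normal variable.

\begin{lemma}[Spherical averages]\label{lem:sphere}
Let $0\le d(x)\le\delta_1$ and $0<R\le\delta_1$. Suppose $\|\varphi(\cdot,\theta)\|_{W^{2,\infty}_y}\le N$ for $|\theta-d(x)|\le R$. Then, with $x'=x-Rw$,
\[
\ov{\zeta(x')\,\varphi(\Pi x',d(x'))}=\zeta(x)\,\ov{\varphi(\Pi x,d(x)-R\mu)}+O(NR^2).
\]
\end{lemma}

\begin{proof}
We may assume that $R$ is small. Write $w=\mu e+\sqrt{1-\mu^2}\,v$, where $e=\nabla d(x)$ and $v\perp e$ is a unit vector. Along the normal line through $x$ we have $\nabla d=e$. Taylor expansion at $x-R\mu e$ therefore gives $d(x')=d(x)-R\nu$, where
\[
\nu=\mu-R(1-\mu^2)\int_0^1(1-\theta)\,v\cdot\nabla^2d\big(x-R\mu e-\theta R\sqrt{1-\mu^2}\,v\big)v\ud\theta.
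\]
With $k(v)=v\cdot\nabla^2d(x)v$, it follows that $\p_\mu\nu=1+R\mu k(v)+O(R^2)$ and $1-\nu^2=(1-\mu^2)(1+O(R))$. For fixed $v$, the map $\mu\mapsto\nu$ is thus a bijection of $[-1,1]$, and
\[
\ud\mu=\big(1-R\nu k(v)+O(R^2)\big)\ud\nu,\qquad w=\nu e+\sqrt{1-\nu^2}\,v+O(R).
\]
For fixed $\nu$, let $f_\nu=\zeta\,\varphi(\Pi\,\cdot\,,d(x)-R\nu)$. By \eqref{gauge},
\[
f_\nu(x')=f_\nu(x)\big(1+\tfrac12R\nu\Delta d(x)\big)-R\sqrt{1-\nu^2}\,v\cdot\nabla f_\nu(x)+O(NR^2).
\]
Over the circle, $v$ has mean $0$ and $k(v)$ has mean $\frac12\Delta d(x)$. So all terms of order $R$ cancel upon integration.
\end{proof}

\begin{lemma}\label{lem:comm}
Let $a',b'$ be bounded functions of $(y,w)$, Lipschitz in $y$. Suppose $\|\varphi(\cdot,\tau,\eta)\|_{W^{2,\infty}_y}\ls N$, where $N=1$ or $N=e^{-\beta\eta}+\lambda^{-1}$. Then for $d\le\delta_1$ the defect
\[
Q[\varphi;a',b']=\ov{\cT[\zeta\varphi;\zeta a',b']}-\zeta\,\ov{\cT^\flat[\varphi;a',b']}
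\]
satisfies $|Q|\ls\e(e^{-\beta\eta}+e^{-\tau/2})+\e^2N$.
\end{lemma}

\begin{proof}
We compare the averaged integrands in \eqref{T}, using cases (a)--(c) from the proof of Lemma~\ref{lem:key}. As there, we may assume $\e s\le\delta_1$. Extend $\varphi$ by zero to $\eta\le0$.

Let $s<\tau$. The term $\mathbf 1_{s<\sigma}(\zeta\varphi)(X_s)$ differs from $(\zeta\varphi)(X_s)$ only in case (c). The two boundary contributions vanish in case (a) and differ by $O(\e s)$ in case (b). On average, these discrepancies are $O(\e s\mathbf 1_{\eta\le2s})$. Lemma~\ref{lem:sphere} with $R=\e s$ bounds what remains by $C\e^2s^2e^{s/2}N$.

For $s\ge\tau$ the integrands equal their values at $s=\tau$. The same three cases, applied at $s=\tau$, give an averaged difference $O(\e\tau)$. Integrating against $e^{-s}$ proves the lemma.
\end{proof}

\subsection{Remainder Estimate}

\begin{proof}[Proof of Theorem~\ref{thm3}]
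Since $u^\e=\cT[\ov{u^\e};u_o,g]$, it suffices to estimate the density.

\emph{Step 1: reductions.} The data $(u_o-\zeta a,\,g-b)$ have $J=0$ and $U^{IB}=0$, so \eqref{main2} covers them. By linearity we may assume $u_o=\zeta a$ and $g=b$. Then $\ov{U^M}+U^{IB}=\chi(d)\varphi$, where $\varphi=\ov\Xi-H$. By Lemma~\ref{lem:flat}, $|\varphi|\ls(1+\eta)^{-1}$, so $|(\zeta-\chi(d))\varphi|\ls\e$. We must therefore prove
\begin{equation}\label{goal}
|\ov{u^\e}-U_0-\zeta\varphi|\ls\e.
\end{equation}
If $t\ge1$ or $d\ge\delta_1/2$, this follows from \eqref{main2} and Lemma~\ref{lem:flat}. We now work in the collar $\{0<d<\delta_1\}$ for $t\le1$. Let
\[
\re=u^\e-\cT[U_0+\zeta\varphi;\zeta a,b]=\cT[\ov{u^\e}-U_0-\zeta\varphi;0,0].
\]
This function vanishes at $t=0$ and on $\Gamma_-$. By the second formula, it is $O(\e)$ on $\{d=\delta_1\}$. Using $\ov{\cT^\flat[\ov\Xi;a,b]}=\ov\Xi$, we find
\[
\cL\re=Q[\varphi;a-\ov a,b-\Phi_\infty]+S,\qquad S=\big(\ov{\tU}-U_0\big)-\zeta\big(\ov{\cT^\flat[H;\ov a,\Phi_\infty]}-H\big).
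\]
By Lemmas~\ref{lem:flat} and~\ref{lem:comm}, the first term is $O(\e r^{-3}+\e\lambda^{-3}+\e^2\lambda^{-1})$.

\emph{Step 2: two bounds for $S$.} The explicit function $H$ satisfies the half-space versions of \eqref{h1} and \eqref{h2}. The proof of Lemma~\ref{lem:int} thus applies to both parts of $S$, and gives
\begin{equation}\label{S1}
|S|\ls(\e+\lambda^{-1}e^{-2z})(r^{-3}+\lambda^{-3}).
\end{equation}
For the other bound, let $V=U_0-\zeta H$. It has zero initial and boundary values, and
\[
S=\big(\ov{\cT[V;0,0]}-V\big)+Q[H;\ov a,\Phi_\infty].
\]
Put $f=\zeta(\Phi_\infty-\ov a)\in W^{3,\infty}$ and $E=\operatorname{erfc}(\sqrt3\,d/(2\sqrt t))$. Then
\[
\Sigma:=\big(\p_t-\tfrac13\Delta\big)V=\tfrac13\big[\Delta(\zeta\ov a)+E\Delta f+(2\nabla d\cdot\nabla f+f\Delta d)\,\p_dE\big].
\]
By \eqref{gauge}, the last term vanishes for $d\le2\delta_0$. Hence $|\Sigma|+\sqrt t\,|\nabla\Sigma|+t|\p_t\Sigma|\ls1$. The maximum principle gives $|V|\ls t$. Interior and boundary Schauder estimates \cite{LSU} on cylinders of radius $\simeq\sqrt t$ then give $|\p_tV|+|\nabla V|+|\nabla^2V|\ls1$. Consequently, with $s'=\min\{s,s_*\}$,
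\[
V(X_{s'})-V(X_0)=-\e s'\,w\cdot\nabla V(X_0)+O\big(\e^2(s+s^2)\big).
\]
For $s<\eta$, $s'$ does not depend on $w$, so the linear term has zero average. Therefore $|\ov{\cT[V;0,0]}-V|\ls\e^2+\e e^{-\eta/2}$. Together with Lemma~\ref{lem:comm} for $N=1$, this gives
\begin{equation}\label{S2}
|S|\ls\e(r^{-3}+\lambda^{-3})+\e^2.
\end{equation}

\emph{Step 3: conclusion.} We combine \eqref{S1} and \eqref{S2}, bounding the minimum of $\e^2$ and $\lambda^{-1}e^{-2z}(r^{-3}+\lambda^{-3})$ by their geometric mean. This yields
\[
|\cL\re|\ls\e\big[r^{-3}+\lambda^{-3}+(\lambda^{-1/2}r^{-3/2}+\lambda^{-2})e^{-z}\big]+\e^2\lambda^{-1}\ls\cL(\e\cB_0+\e^2\lambda),
\]
by \eqref{B0}. For $t\le1$ we have $\e\cB_0+\e^2\lambda\simeq\e$. Lemma~\ref{lem:comp} in the collar gives $|\re|\ls\e$. Finally, $\ov{u^\e}-U_0-\zeta\varphi=\ov\re+\cL\re=O(\e)$, which is \eqref{goal}.
\end{proof}

\section{Diffuse-Reflection Boundary Problem}\label{s7}

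\subsection{Asymptotic Analysis}

We work on $[0,T]$, where $\e\ls\lambda^{-1}$. The Gaussian upper bound for the Neumann heat kernel \cite{Da} and \eqref{A0} give $|U_0-\ov u_o|\ls\sqrt t$. Apply interior and boundary Schauder estimates \cite{LSU} to $U_0-\ov u_o(x)$, on a cylinder of radius $\simeq\sqrt t$ at $(t,x)$. They give $|\p_t^j\nabla^kU_0|\ls t^{(1-k-2j)/2}$ on $\ov\Omega$ for $1\le k+2j\le8$.

Put $U(t,x)=U_0(t+\e^2,x)$. Then $|U-U_0|\ls\e$ and $\e^{k+2j}|\p_t^j\nabla^kU|\ls\e\lambda^{1-k-2j}$. By \eqref{hilbert},
\begin{equation}\label{neu}
|\cL\cE U|\ls\e\lambda^{-3},\qquad \cE U=U-\e w\cdot\nabla U+P(t,x,w),
\end{equation}
where $P$ is a cubic polynomial in $w$ with coefficients $O(\e\lambda^{-1})$.

The boundary mismatch of order $\e$ is corrected by $Z=U^B[f]$, where $f=h+w\cdot\nabla U$. We have $|f|\ls1$, $|\nabla_yf|\ls(\e\lambda)^{-1}$ and $|\p_tf|\ls(\e\lambda)^{-2}$. By \eqref{LUB}, \eqref{decay} and Lemma~\ref{lem:key},
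\begin{equation}\label{Z}
|Z|\ls1,\qquad |\cL Z|\ls\lambda^{-1}e^{-\beta\eta}.
\end{equation}
The flux $\ov{\mu\Psi}$ is independent of $\eta$ and tends to $0$, so it vanishes. By \eqref{flux} and $\p_nU=0$, we also have $\int_{\mu>0}\mu f\ud w=0$. Together these give $\PP\Psi=-\Phi_\infty$ at $\eta=0$. Lemma~\ref{lem:key} at boundary points yields $\PP Z=-\Phi_\infty+O(\lambda^{-1})$. Since $Z=f-\Phi_\infty$ on $\Gamma_-$,
\begin{equation}\label{MZ}
\cM Z=h+w\cdot\nabla U+O(\lambda^{-1}).
\end{equation}

\subsection{Remainder Estimate}

\begin{proof}[Proof of Theorem~\ref{thm4}]
Let $\re=u^\e-\cE U-\tU^I-\e Z$. By \eqref{init}, \eqref{neu} and \eqref{Z},
\begin{equation}\label{remN}
|\re(0)|\ls\e+Je^{-\eta},\qquad |\cL\re|\ls\kappa\lambda^{-3}+\e\lambda^{-1}r^{-3}.
\end{equation}
We have $\PP(w\cdot\nabla U)=\frac23\p_nU=0$, so \eqref{neu} and \eqref{MZ} give $|\cM\re|\ls\e\lambda^{-1}$. Theorem~\ref{thm:rem}(ii) yields $|\re|\ls\e+J\cc$. Since $\cE U+\tU^I+\e Z=U_0+U^I+O(\kappa)$, the pointwise bound in \eqref{main4} follows. The $L^2$ bound holds because $\|\cc\|_{L^2}+\|U^I\|_{L^2}\ls\e$.
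\end{proof}

\section{Specular-Reflection Boundary Problem}\label{s8}

\subsection{Asymptotic Analysis}

We keep $U$ and $\tU^I$ from Section~\ref{s7}. The corrector is now a half-space solution, which is Lipschitz because $|h|\ls|\mu|$.

\begin{lemma}\label{lem:spec}
There is a function $\Theta(t,y,\eta,w)$ such that $\mu\p_\eta\Theta+\Theta-\ov\Theta=0$, $(1-\RR)\Theta=h$ for $\eta=0$ and $\mu>0$, and $|\Theta|+|\nabla_{t,y,\eta}\Theta|\ls e^{-\eta/2}$.
\end{lemma}

\begin{proof}
Let $h^\sharp(t,y,\mu)$ be the average of $h$ over the circle $\{w\cdot n(y)=-\mu\}$. It is Lipschitz in $(t,y)$, uniformly in $\mu$, and $|h^\sharp|\ls|\mu|$. We seek
\begin{equation}\label{Theta}
\Theta=\mathbf 1_{\mu>0}\,h\,e^{-\eta/\mu}+\int_0^\infty e^{-s}\theta(t,y,\eta-\mu s)\ud s,
\end{equation}
with $\theta$ even on $\mathbb R$ in its last variable. Evenness gives the boundary condition, and $\mu\p_\eta\Theta+\Theta=\theta$. It remains to arrange $\ov\Theta=\theta$. With $\mathcal F$ the Fourier transform in $\eta$, this reads $k^2\Lambda(k)\mathcal F\theta=\mathcal Fq$, where
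\[
q=\frac12\int_0^1h^\sharp e^{-|\eta|/\mu}\ud\mu,\qquad \mathcal Fq=\int_0^1\frac{\mu h^\sharp}{1+\mu^2k^2}\ud\mu,\qquad \Lambda=\int_0^1\frac{\mu^2}{1+\mu^2k^2}\ud\mu.
\]
On the strip $|\operatorname{Im}k|\le\frac12$ we have $\operatorname{Re}(1+\mu^2k^2)\ge\frac12(1+\mu^2|k|^2)$. Hence $\operatorname{Re}\Lambda\gtrsim(1+|k|)^{-2}$ and $|1-k^2\Lambda|\ls(1+|k|)^{-1}$ there. The function $\mathcal Fq$ is even, and it vanishes at $0$ by \eqref{flux}. So $\mathcal F\theta:=\mathcal Fq/(k^2\Lambda)$ is even and analytic on the strip, and
\[
|\mathcal F\theta|+(1+|k|)\,|\mathcal F(\theta-q)|\ls\frac{\ln(2+|k|)}{(1+|k|)^2}\sup_\mu|h^\sharp|.
\]
Shifting the contour gives $|\theta|+|\p_\eta(\theta-q)|\ls e^{-|\eta|/2}$. By linearity, also $|\nabla_{t,y}\theta|\ls e^{-|\eta|/2}$. Moreover $|\p_\eta q|\ls e^{-|\eta|}$, since $|h^\sharp|\ls|\mu|$.

These bounds control the integral in \eqref{Theta}. The first term is continuous across $\mu=0$. Since $|h|\ls|\mu|$, its derivatives are $O((1+\eta/\mu)e^{-\eta/\mu})$ for $\mu>0$, which completes the proof.
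\end{proof}

\subsection{Remainder Estimate}

\begin{proof}[Proof of Theorem~\ref{thm5}]
Set $Z=\chi(d)\Theta(t,\Pi x,\eta,w)$. By Lemma~\ref{lem:spec}, $\cM Z=h$, $|Z|\ls1$ and $|\cL Z|\ls\e e^{-\eta/2}$. Thus $\re=u^\e-\cE U-\tU^I-\e Z$ again satisfies \eqref{remN}.

On the boundary, $U-\e w\cdot\nabla U$ is invariant under $\RR$, because $\p_nU=0$. Reflection moves $w$ by $2|\mu|$, so \eqref{neu} gives $|\cM\re|=|\cM P|\ls\e\lambda^{-1}\mu$. Theorem~\ref{thm:rem}(ii) now yields \eqref{main4}, as in the diffuse case.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSS} C. Bardos, R. Santos and R. Sentis, \emph{Diffusion approximation and computation of the critical size}, Trans. Amer. Math. Soc. 284 (1984), 617--649.

\bibitem{BLP} A. Bensoussan, J.-L. Lions and G. C. Papanicolaou, \emph{Boundary layers and homogenization of transport processes}, Publ. Res. Inst. Math. Sci. 15 (1979), 53--157.

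\bibitem{CZ} K. M. Case and P. F. Zweifel, \emph{Linear Transport Theory}, Addison-Wesley, 1967.

\bibitem{Ch} S. Chandrasekhar, \emph{Radiative Transfer}, Dover, 1960.

\bibitem{DL} R. Dautray and J.-L. Lions, \emph{Mathematical Analysis and Numerical Methods for Science and Technology}, Vol. 6, Springer, 1993.

\bibitem{Da} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.

\bibitem{DV} E. Dematt\`e and J. J. L. Vel\'azquez, \emph{On the diffusion approximation of the stationary radiative transfer equation with absorption and emission}, arXiv:2309.11437.

\bibitem{GW2} Y. Guo and L. Wu, \emph{Geometric correction in diffusive limit of neutron transport equation in 2D convex domains}, arXiv:1605.02362.

\bibitem{GW} Y. Guo and L. Wu, \emph{$L^2$ diffusive expansion for neutron transport equation}, arXiv:2301.11996.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, American Mathematical Society, 1968.

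\bibitem{LLS1} Q. Li, J. Lu and W. Sun, \emph{Diffusion approximations and domain decomposition method of linear transport equations: asymptotics and numerics}, arXiv:1409.0476.

\bibitem{LLS2} Q. Li, J. Lu and W. Sun, \emph{Validity and regularization of classical half-space equations}, arXiv:1606.01311.

\bibitem{O} Z. Ouyang, \emph{Diffusive limit of the unsteady neutron transport equation in bounded domains}, arXiv:2303.15424.

\bibitem{OW} Z. Ouyang and L. Wu, \emph{Kinetic wedge layers and diffusive limit of neutron transport in polygonal domains}, arXiv:2609.00698.

\bibitem{So} Y. Sone, \emph{New kind of boundary layer over a convex solid boundary in a rarefied gas}, Phys. Fluids 16 (1973), 1422--1424.

\bibitem{Wu} L. Wu, \emph{Asymptotic analysis of transport equation in bounded domains}, arXiv:2002.02766.

\bibitem{WG} L. Wu and Y. Guo, \emph{Geometric correction for diffusive expansion of steady neutron transport equation}, Comm. Math. Phys. 336 (2015), 1473--1553.

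\bibitem{WYG} L. Wu, X. Yang and Y. Guo, \emph{Asymptotic analysis of transport equation in annulus}, arXiv:1604.00705.

\end{thebibliography}

\end{document}
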